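\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\bar{\overline}
\def\pt{\mathbin{\widehat{\otimes}}}
\def\pert{{\rm Pert}}
\DeclareMathOperator*{\Av}{Av}
\begin{document}

\title[Radical Biprojective Algebras]{Radical Biprojective Banach Algebras \\ with compact multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-zero biprojective Banach algebra can be radical. In fact every separable commutative radical Banach algebra embeds isometrically in a commutative radical Banach algebra which is both biprojective and amenable. The splitting of the product is obtained from limits of inner perturbations damped by nilpotent coefficients. Applied to the Volterra operator, the method gives a non-zero commutative radical amenable Banach algebra with compact multiplication, whose existence was left open by Loy, Read, Runde and Willis.
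\end{abstract}

\maketitle

\section{Introduction}

The homology of a Banach algebra $\A$ is governed by its product map $\pi:\A\pt\A\to\A$, defined on the projective tensor square. The simplest case is that of the {\em biprojective} algebras of Helemskii \cite{Hel72,Hel}, for which there is a bounded bimodule map
\begin{equation}\label{biproj}
\rho:\A\to\A\pt\A,\qquad \pi\circ\rho={\rm id}.
\end{equation}
The standard examples are the sequence algebras $c_0$ and $\ell^1$, the trace class operators, and the convolution algebras of compact groups. All of them are built from minimal idempotents.

Selivanov \cite{Sel} showed that this is a general phenomenon for semiprime biprojective algebras with the approximation property: they are topological direct sums of algebras of nuclear type. Aristov \cite{Ari} extended the structure theory so as to allow a non-trivial radical, again under approximation hypotheses. These results leave open a basic question of the theory: {\em can a non-zero biprojective Banach algebra be radical?} In the commutative case they do not even decide whether a biprojective algebra has to be semisimple.

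The same question is met in the study of amenability. Radical amenable algebras were found by Runde \cite{Run}, and commutative ones by Read \cite{Read}. Loy, Read, Runde and Willis \cite{LRRW} considered algebras with {\em compact multiplication}, in which left and right multiplication by each element are compact operators. They proved that an amenable algebra of this kind is biprojective, and determined its structure when it is semisimple and has the approximation property. In the radical case they constructed a commutative example which is weakly amenable, and left open whether there is an amenable one. To our knowledge these are the closest results to date.

In this paper we answer both questions affirmatively, with commutative algebras:
\begin{itemize}
\item Every separable commutative radical Banach algebra embeds isometrically in a commutative radical Banach algebra which is biprojective and amenable, with both constants equal to one (Theorem \ref{main}).
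\item There is a non-zero commutative radical Banach algebra which is amenable, is biprojective and has compact multiplication (Theorem \ref{compact}).
\end{itemize}

Our construction can be phrased using the description of inner fluctuations given by Chamseddine, Connes and van Suijlekom \cite{CCS}. They replace a one-form by a self-adjoint tensor
\begin{equation}\label{norm}
P=\sum a_j\otimes b_j^{\rm op},\qquad \sum a_jb_j=1,
\end{equation}
which acts on operators by $D\mapsto\sum a_jDb_j$. These tensors form a convex semi-group $\pert(\A)$ which contains the gauge transformations. A tensor which is fixed under multiplication by all normalized tensors turns every operator into one that commutes with $\A$. We shall see that a suitable bounded sequence of such fixed tensors yields \eqref{biproj}.

To produce them we take averages of gauge transformations on a torus,
\begin{equation}\label{Pk}
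P_k=\frac1{|I_k|}\sum_{i\in I_k}\bar z_i\otimes z_i ,
\end{equation}
over larger and larger disjoint sets $I_k$ of coordinates. We multiply them by $e\otimes e$, where $e$ is nilpotent, and change the norm so that they converge to a fixed tensor. By the normalization \eqref{norm} the product of the limit is $e^2$. The main task is to show that the new norm does not vanish. This rests on two facts:
\begin{enumerate}
\item The one-form $(a\otimes1)P_k-(1\otimes a)P_{k+1}$ is an average of elementary tensors whose factors are linear forms in the coordinates, and these forms are almost isotropic.
\item The nilpotent coefficient bounds the degree of all polynomials which occur, and a product of such linear forms is almost orthogonal to bounded polynomials of bounded degree.
\end{enumerate}
We first give the general construction, and then treat the model obtained from the Volterra operator.

\section{Acknowledgments}
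Besides the language of inner perturbations of \cite{CCS}, several ideas are borrowed. Telescoping normalized traces along blocks of increasing size is due to Enflo \cite{Enf}. The use of random characters in Lemma \ref{frames}, and the case $a=1$ of \eqref{factor}, are adapted from Davie \cite{Dav}. Enlarging a commutative Banach algebra isometrically by adjoining elements goes back to Arens and Hoffman \cite{AH}, and is the method of Read \cite{Read}; Lemmas \ref{gauge} and \ref{nilp} are of this type. The gradient bound in Lemma \ref{corr} is the analogue on the torus of a bound on the discrete cube from \cite{FHKL}.

\section{Inner perturbations and biprojectivity}

From now on all algebras are complex and commutative, so we drop the superscript ${\rm op}$. Such a Banach algebra is radical if it has no characters, or equivalently if all its elements are quasinilpotent. We write $\B_+$ for the unitization of $\B$, with $\|\lambda+b\|=|\lambda|+\|b\|$.

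The bimodule structure of $\A\pt\A$ is $a\cdot(x\otimes y)\cdot b=ax\otimes yb$. A tensor $M$ is {\em central} if $a\cdot M=M\cdot a$ for all $a\in \A$, and {\em normalized} if $\pi(M)=1$. By Johnson's criterion \cite{Joh}, $\A$ is amenable if and only if it has a bounded approximate diagonal. This is a bounded net $M_\iota$ in $\A\pt\A$ such that $a\cdot M_\iota-M_\iota\cdot a\to0$ and $\pi(M_\iota)a\to a$ for all $a\in\A$.

\subsection{Fixed tensors of the semi-group}

We begin by reducing biprojectivity to the existence of enough central tensors.

\begin{prop}\label{crit}
Let $\A$ be a unital Banach algebra.

$(i)$~A tensor $M\in\A\pt\A$ is central if and only if $PM=M$ for all normalized $P$.

$(ii)$~Let $\B\subset\A$ be a closed subalgebra with an approximate identity $(e_n)_{n\geq1}$ consisting of nilpotents of norm at most one. Let $\cR$ be the closed ideal of $\A$ generated by $\B$. Assume that there are central tensors $M_n\in\A\pt\A$ with $\|M_n\|\leq C$ and $\pi(M_n)b\to b$ for all $b\in\B$. Then $\cR$ is radical, it has an approximate diagonal bounded by $C$, and it is biprojective with $\|\rho\|\leq C$.
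\end{prop}
\proof $(i)$~If $M$ is central then $(x\otimes y)M=x\cdot M\cdot y=xy\cdot M$. Hence
\begin{equation}\label{absorb}
PM=\pi(P)\cdot M
\end{equation}
for every tensor $P$. This computation does not use the unit. For the converse take $P=1\otimes1+a\otimes1-1\otimes a$.

$(ii)$~The ideal $\cR$ is the closed span of $\B\A$, so $e_nx\to x$ and $\pi(M_n)x\to x$ for all $x\in\cR$. As $e_nx$ is nilpotent, $\cR$ has no characters.

The map $x\otimes y\mapsto e_nx\otimes e_ny$ is a contractive bimodule map $\A\pt\A\to\cR\pt\cR$. Let $Q_n$ be the image of $M_n$. It is central in $\cR\pt\cR$, and $g_n=\pi(Q_n)=e_n^2\pi(M_n)$ is a bounded approximate identity of $\cR$. Thus $(Q_n)$ is an approximate diagonal bounded by $C$.

Applying \eqref{absorb} in the algebra $\cR\pt\cR$ to both factors of $Q_mQ_n$ gives
\begin{equation*}
g_m\cdot Q_n=Q_mQ_n=g_n\cdot Q_m .
\end{equation*}
So for $x\in\cR$ and fixed $m$ we have $xg_m\cdot Q_n=xg_n\cdot Q_m\to x\cdot Q_m$ as $n\to\infty$. The elements $xg_m$ are dense in $\cR$ and the $Q_n$ are bounded. Hence
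\begin{equation*}
\rho(x)=\lim_n x\cdot Q_n
\end{equation*}
exists for all $x\in\cR$. It is a bimodule map because the $Q_n$ are central, its norm is at most $C$, and $\pi\rho(x)=\lim xg_n=x$.\endproof

\subsection{Extensions of the norm}

All our norms are obtained by declaring a multiplicative set to lie in the unit ball.

\begin{lma}\label{gauge}
Let $\B$ be a Banach algebra and $\cQ$ an algebra which contains $\B_+$ as a unital subalgebra. Let $S\subset\cQ$ contain $1$, span $\cQ$ as a $\B_+$-module, and satisfy $SS\subset[0,1]\,S$. Assume that there is a $\B_+$-linear map $\Phi:\cQ\to\B_+$ with $\Phi(1)=1$ and $\|\Phi(s)\|\leq1$ for all $s\in S$. Then
\begin{equation*}
|G|_S=\inf\Big\{\sum\|b_j\| \;:\; G=\sum b_js_j,\ b_j\in\B_+,\ s_j\in S\Big\},
\end{equation*}
where the sums are finite, is a submultiplicative seminorm on $\cQ$. It is at most one on $S$ and agrees with the given norm on $\B_+$.
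\end{lma}
\proof Multiplying two decompositions gives submultiplicativity. Clearly $|s|_S\leq1$ and $|b|_S\leq\|b\|$. Applying $\Phi$ to a decomposition gives $\|\Phi(G)\|\leq|G|_S$, and $\Phi(b)=b$ for $b\in\B_+$.\endproof

We denote by $\cQ_S$ the separated completion. It is a unital Banach algebra which contains $\B_+$ isometrically. As a first application we obtain the approximate identity required in Proposition \ref{crit}.

\begin{lma}\label{nilp}
Every separable radical Banach algebra embeds isometrically in a separable Banach algebra $\B$ with an approximate identity $(e_n)_{n\geq1}$ consisting of nilpotents of norm at most one.
\end{lma}
\proof Let $\cC$ be separable and radical, $F\subset\cC$ finite and $K\geq1$. The elements $2Ka$, $a\in F$, commute and are quasinilpotent. So there is an integer $r\geq1$ which bounds the norms of all their products.

Let $\cQ=\cC_+[t]/(t^r)$, and let $\Phi$ be the $\cC_+$-linear map with $\Phi(t^j)=\max(1-j/r,0)$ for all $j\geq0$. Then $|\Phi(t^j(1-t))|\leq 1/r$, and therefore
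\begin{equation*}
|\Phi(t^j(1-t)^i)|\leq 2^i/r\qquad(j\geq0,\ i\geq1).
\end{equation*}
By the choice of $r$ it follows that $\|\Phi(s)\|\leq1$ on the semi-group $S$ generated by $1$, $t$ and the $K(1-t)a$, $a\in F$. Let $\cC'$ be the closed subalgebra of $\cQ_S$ generated by $\cC$ and $t$. It contains $\cC$ isometrically. It is separable, and it is radical since it is generated by quasinilpotents. In $\cC'$ one has $\|t\|\leq1$, $t^r=0$ and $\|a-ta\|\leq1/K$ for $a\in F$.

Starting from the given algebra $\cC_0$ we iterate this to get $\cC_0\subset\cC_1\subset\cdots$. At step $n$ we take $K=n$, we let $F$ consist of the first $n$ terms of fixed dense sequences in $\cC_0,\ldots,\cC_{n-1}$, and we call $e_n$ the adjoined element. The completion $\B$ of the union has the required property.\endproof

\subsection{Inner perturbations on a torus}\label{secttorus}

Let $L\geq2$ be an integer and let $I_k$, $k\geq1$, be disjoint sets with $N_k=L^k$ elements. We work on the torus with one coordinate $z_i=\exp(\sqrt{-1}\,\theta_i)$ for each $i\in\bigcup I_k$. We write $\E$ for the Haar integral and $\Av$ for the average over a finite set. The degree of a monomial $\prod z_i^{\nu_i}$ is $\sum|\nu_i|$.

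The tensors $P_k$ of \eqref{Pk} are inner perturbations of the algebra of trigonometric polynomials. We shall factor their differences by means of the following functions.

\begin{lma}\label{frames}
Let $\Omega_k=\Z/N_k^6\Z$. If $L$ is large enough, one can attach to each label $\alpha=(k,\sigma,\omega)$, with $k\geq1$, $\sigma\in\{0,1\}$ and $\omega\in\Omega_k$, a function $y_\alpha:I_k\cup I_{k+1}\to\T$ so that the following holds.

$(i)$~For all $k,\sigma$ and $i,j\in I_k\cup I_{k+1}$,
\begin{equation*}
\Av_{\omega\in\Omega_k}\bar{y_{k,\sigma,\omega}(i)}\,y_{k,\sigma,\omega}(j)=\delta_{ij}.
\end{equation*}

$(ii)$~If $\alpha\neq\beta$ and both $y_\alpha$ and $y_\beta$ are defined on $I_m$, then
\begin{equation*}
\Big|\frac1{N_m}\sum_{i\in I_m}\bar{y_\alpha(i)}\,y_\beta(i)\Big|\leq N_m^{-1/4}.
\end{equation*}
\end{lma}
\proof For each $k$, $\sigma$ and $i\in I_k\cup I_{k+1}$ choose a phase $\zeta_{k,\sigma,i}\in\T$ and a character $\gamma_{k,\sigma,i}$ of $\Omega_k$, all uniformly at random and independently. Put
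\begin{equation*}
y_{k,\sigma,\omega}(i)=\zeta_{k,\sigma,i}\,\gamma_{k,\sigma,i}(\omega).
\end{equation*}
Condition $(i)$ holds if for each $k,\sigma$ the characters $\gamma_{k,\sigma,i}$ are distinct. Since $|I_k\cup I_{k+1}|\leq2N_k^2$, this fails for a given $k$ with probability at most $4N_k^{-2}$.

The summands in $(ii)$ are independent and have modulus one. They have mean zero, because of the phases if the pairs $(k,\sigma)$ in $\alpha$ and $\beta$ differ, and because of the characters otherwise. Hoeffding's inequality, applied to the real and imaginary parts, bounds the probability of failure by $4\exp(-N_m^{1/2}/4)$. At most $4N_m^6$ of the functions are defined on $I_m$. The total probability of failure is therefore at most
\begin{equation*}
\sum_{N\geq L}\left(4N^{-2}+64N^{12}\exp(-N^{1/2}/4)\right),
\end{equation*}
which is less than one for large $L$.\endproof

We call $k$ the {\em level} of $\alpha=(k,\sigma,\omega)$ and introduce the linear forms
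\begin{equation*}
x_\alpha=N_k^{-1/2}\sum_{i\in I_k}y_\alpha(i)z_i,\qquad
x'_\alpha=N_{k+1}^{-1/2}\sum_{i\in I_{k+1}}y_\alpha(i)z_i .
\end{equation*}
For $a$ in any algebra containing the trigonometric polynomials we put
\begin{equation*}
u_\alpha(a)=a\,\bar{x_\alpha}+\bar{x'_\alpha},\qquad v_\alpha(a)=x_\alpha-a\,x'_\alpha .
\end{equation*}
By Lemma \ref{frames} $(i)$, the averages over $\omega$ of $\bar{x_\alpha}\otimes x_\alpha$ and $\bar{x'_\alpha}\otimes x'_\alpha$ are $P_k$ and $P_{k+1}$, and those of the two mixed terms vanish. Thus
\begin{equation}\label{factor}
\Av_{\omega\in\Omega_k}u_{k,\sigma,\omega}(a)\otimes v_{k,\sigma,\omega}(a)=a\cdot P_k-P_{k+1}\cdot a .
\end{equation}

\begin{lma}\label{corr}
Let $r\geq1$ and $C_r=4r(2r)^{r/2}$. Fix a scalar $\lambda_\alpha\in\T$ for each label. Let $\ell_1,\ldots,\ell_j$, with $1\leq j\leq r$, be chosen among the forms $u_\alpha(\lambda_\alpha)$ and $v_\alpha(\lambda_\alpha)$, repetitions allowed. Let $k$ be the level of $\ell_1$. Then every trigonometric polynomial $G$ of degree at most $r$ satisfies
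\begin{equation*}
|\E(G\,\ell_1\cdots\ell_j)|\leq C_r\,N_k^{-1/4}\,\|G\|_\infty .
\end{equation*}
\end{lma}
\proof Put $\eta=N_k^{-1/4}$, $\partial_i=\partial/\partial\theta_i$ and $\Gamma(F,F')=\sum_i\partial_iF\,\partial_iF'$. Since $-\sum\partial_i^2\ell_1=\ell_1$, integration by parts gives
\begin{equation}\label{parts}
\E(G\,\ell_1\cdots\ell_j)=\E\Big(\Gamma(\ell_1,G)\prod_{s\neq1}\ell_s\Big)+\sum_{p=2}^j\E\Big(G\,\Gamma(\ell_1,\ell_p)\prod_{s\neq1,p}\ell_s\Big).
\end{equation}
The coefficients of $\ell_1$ have modulus at most $\eta$, and the coefficient vector of each $\ell_s$ has Euclidean norm $\sqrt2$. We estimate the three kinds of factors in \eqref{parts}.

First, the multinomial formula gives $\E|\sum\xi_iz_i|^{2r}\leq r!\,\|\xi\|_2^{2r}$. So $\|\ell_s\|_{L^{2r}}\leq\sqrt{2r}$, and by H\"older's inequality each product over $s$ in \eqref{parts} has $L^2$-norm at most $(2r)^{r/2}$.

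Next, suppose that $G$ is real, fix $\theta$, and let $\epsilon_i=\pm1$ be the sign of $\partial_iG(\theta)$. Then $t\mapsto G(\theta+t\epsilon)$ is a trigonometric polynomial of degree at most $r$ in one variable. Bernstein's inequality gives $\sum_i|\partial_iG(\theta)|\leq r\|G\|_\infty$. For complex $G$ we treat the real and imaginary parts separately and get
\begin{equation*}
\|\Gamma(\ell_1,G)\|_\infty\leq2r\eta\,\|G\|_\infty .
\end{equation*}

Finally we claim that $\|\Gamma(\ell_1,\ell_p)\|_{L^2}\leq2\eta$. Let $\xi,\xi'$ be the coefficient vectors of $\ell_1,\ell_p$. If both forms are of type $u$, or both of type $v$, then
\begin{equation*}
\Gamma(\ell_1,\ell_p)=-\sum\xi_i\xi'_iz_i^{\mp2},
\end{equation*}
which has $L^2$-norm at most $\sqrt2\eta$. If they are of opposite types, then $\Gamma(\ell_1,\ell_p)$ is the constant $\sum\xi_i\xi'_i$, to which only $I_k$ and $I_{k+1}$ contribute. When the two labels differ, each of the two contributions has modulus at most $\eta$ by Lemma \ref{frames} $(ii)$. When both labels equal $\alpha$, the contributions are $\lambda_\alpha$ and $-\lambda_\alpha$, and they cancel. This proves the claim.

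Inserting the three bounds in \eqref{parts} and using the Cauchy--Schwarz inequality gives the result.\endproof

\subsection{Nilpotent coefficients and the embedding theorem}\label{sectnil}

Let $\B$ be a separable Banach algebra with an approximate identity $(e_n)_{n\geq 1}$ such that $\|e_n\|\leq1$ and $e_n^{r_n}=0$, where $r_n\geq1$. For each $n$ we take a separate copy of the data of \S\ref{secttorus}, with $L=L_n$ so large that Lemma \ref{frames} applies and
\begin{equation}\label{choice}
C_{r_n}L_n^{-k/4}\leq\left(2\cdot6^{n+k}\right)^{-r_n}\qquad(k\geq1).
\end{equation}
For \eqref{choice} it suffices that $L_n^{1/4}\geq C_{r_n}(2\cdot6^{n+1})^{r_n}$. We write $I_{n,k}$ for the index sets of the $n$-th copy and $\alpha=(n,k,\sigma,\omega)$ for its labels. We call $I^{(n)}=\bigcup_kI_{n,k}$ the $n$-th {\em block} and put $I=\bigcup_nI^{(n)}$.

Let $\cP$ be the algebra of $\B_+$-valued functions on $\T^I$ generated algebraically by the constants and by
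\begin{equation}\label{gens}
e_nz_i,\qquad e_n\bar z_i\qquad(n\geq1,\ i\in I^{(n)}).
\end{equation}
Since $e_n^{r_n}=0$, {\em every element of $\cP$ has degree less than $r_n$ in the variables of the $n$-th block}. The Haar integral $\E:\cP\to\B_+$ is unital and $\B_+$-linear.

Consider the countable set formed by the elements \eqref{gens} and a dense sequence in the unit ball of $\B_+$. List it as $a_1,a_2,\ldots$ with each element repeated infinitely often. Put $a_{k,0}=1$ and $a_{k,1}=a_k$, so that $\|a_{k,\sigma}\|_\infty\leq1$. For $\alpha=(n,k,\sigma,\omega)$ we define the following elements of $\cP$:
\begin{equation}\label{UV}
U_\alpha=6^{n+k}e_n\,u_\alpha(a_{k,\sigma}),\qquad V_\alpha=6^{n+k}e_n\,v_\alpha(a_{k,\sigma}).
\end{equation}
The next estimate will allow us to put all of them in the unit ball.

\begin{prop}\label{key}
Let $G\in\cP$ and let $w$ be a finite product of elements \eqref{UV}. Then $\|\E(Gw)\|\leq\|G\|_\infty$.
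\end{prop}
\proof Let $j_n$ be the number of factors of $w$ whose label has first index $n$, and let $F=\{n:j_n>0\}$. We may assume that $j_n<r_n$ for all $n$, since otherwise $w=0$. For $n\in F$ let $k_n$ be the largest level among these $j_n$ factors, and put $\epsilon_n=(2\cdot6^{n+k_n})^{-r_n}$.

Fix $n\in F$. Take the product of the corresponding $j_n$ forms $u_\alpha(\lambda_\alpha)$ or $v_\alpha(\lambda_\alpha)$, with the $\lambda_\alpha$ regarded as indeterminates, and expand it as
\begin{equation}\label{expand}
\sum_\nu\lambda^\nu W_{n,\nu}.
\end{equation}
There are at most $2^{j_n}$ non-zero terms, and the $W_{n,\nu}$ are scalar trigonometric polynomials in the variables of the $n$-th block.

For $\lambda_\alpha\in\T$ we apply Lemma \ref{corr} to \eqref{expand}, taking for $\ell_1$ a factor of level $k_n$. We then integrate against $\lambda^{-\nu}$ over the $\lambda_\alpha$. By \eqref{choice} this gives
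\begin{equation*}
|\E(HW_{n,\nu})|\leq\epsilon_n\|H\|_\infty
\end{equation*}
for all scalar trigonometric polynomials $H$ on $\T^{I^{(n)}}$ of degree at most $r_n$. By the Hahn--Banach and Riesz theorems there is a complex measure $\mu_{n,\nu}$ on $\T^{I^{(n)}}$ such that
\begin{equation}\label{measure}
\|\mu_{n,\nu}\|\leq\epsilon_n,\qquad \E(HW_{n,\nu})=\int H\,d\mu_{n,\nu}\quad\text{for all such }H.
\end{equation}

Now substitute $a_{k,\sigma}$ for $\lambda_{n,k,\sigma,\omega}$ in \eqref{expand}, and write $a^\nu$ for the resulting value of $\lambda^\nu$. We obtain
\begin{equation*}
Gw=\kappa\sum_{\nu=(\nu_n)_{n\in F}}G_\nu\prod_{n\in F}W_{n,\nu_n},\qquad
G_\nu=G\prod_{n\in F}e_n^{j_n}a^{\nu_n},
\end{equation*}
with a scalar $0<\kappa\leq\prod_{n\in F}6^{(n+k_n)j_n}$.

The $a_{k,\sigma}$ may depend on the variables of any block. But $G_\nu$ belongs to $\cP$, so it still has degree less than $r_n$ in the $n$-th block for every $n$, and $\|G_\nu\|_\infty\leq\|G\|_\infty$. Applying \eqref{measure} to each monomial of $G_\nu$ gives
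\begin{equation*}
\E\Big(G_\nu\prod_{n\in F}W_{n,\nu_n}\Big)=\int G_\nu\,d\mu_\nu ,
\end{equation*}
where $\mu_\nu$ is the product of the $\mu_{n,\nu_n}$, $n\in F$, and of Haar measure on the other blocks. Therefore
\begin{equation*}
\|\E(Gw)\|\leq\|G\|_\infty\prod_{n\in F}6^{(n+k_n)j_n}\,2^{j_n}\epsilon_n\leq\|G\|_\infty .
\end{equation*}
\endproof

Let $S$ be the semi-group of all $Gw$, where $G\in\cP$, $\|G\|_\infty\leq1$, and $w$ is a possibly empty product of elements \eqref{UV}. By Proposition \ref{key}, Lemma \ref{gauge} applies to $S$ with $\Phi=\E$. It also applies to any subset $S'\subset S$ which contains $1$, spans $\cP$ over $\B_+$ and satisfies $S'S'\subset[0,1]\,S'$. We call such a subset {\em admissible}.

The damped inner perturbations are the tensors
\begin{equation*}
M_{n,k}=\Av_{i\in I_{n,k}}e_n\bar z_i\otimes e_nz_i\in\cP\otimes\cP,\qquad \pi(M_{n,k})=e_n^2 .
\end{equation*}

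\begin{prop}\label{limit}
Let $S'\subset S$ be admissible and let $\A=\cP_{S'}$. Assume that $U_\alpha$ and $V_\alpha$ have norm at most $3^{n+k}$ in $\A$ for all $\alpha=(n,k,\sigma,\omega)$.

$(i)$~The limit $M_n=\lim_kM_{n,k}$ exists in $\A\pt\A$, and $\|M_n-M_{n,1}\|\leq4^{-n}$.

$(ii)$~The tensor $M_n$ is central and $\pi(M_n)=e_n^2$.
\end{prop}
\proof Multiplying \eqref{factor} by $e_n\otimes e_n$ gives the following identity in $\cP\otimes\cP$:
\begin{equation*}
a_{k,\sigma}\cdot M_{n,k}-M_{n,k+1}\cdot a_{k,\sigma}=36^{-(n+k)}\Av_\omega U_{n,k,\sigma,\omega}\otimes V_{n,k,\sigma,\omega}.
\end{equation*}
The right-hand side has norm at most $4^{-(n+k)}$ in $\A\pt\A$. Taking $\sigma=0$ gives $(i)$, and $\pi(M_n)=e_n^2$ follows by continuity.

Now take $\sigma=1$ and let $k\to\infty$ through the indices for which $a_k$ is a given element $a$ of our list. We get $a\cdot M_n=M_n\cdot a$. The elements with this property form a closed subalgebra of $\A$, and the list generates a dense subalgebra. So $M_n$ is central.\endproof

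\begin{thm}\label{main}
Every separable commutative radical Banach algebra embeds isometrically in a separable commutative radical Banach algebra $\cR$ which is biprojective with $\|\rho\|\leq1$, and amenable with an approximate diagonal bounded by one.
\end{thm}
\proof Embed the given algebra in $\B$ as in Lemma \ref{nilp}. Let $\A=\cP_S$ and let $\cR$ be the closed ideal of $\A$ generated by $\B$. It is separable, and contains $\B$ isometrically by Lemma \ref{gauge}. The elements \eqref{gens} and \eqref{UV} lie in $S$. Hence Proposition \ref{limit} applies, and $\|M_{n,k}\|\leq1$ gives $\|M_n\|\leq1$. Since $e_n^2b\to b$ for $b\in\B$, Proposition \ref{crit} applies with $C=1$.\endproof

\begin{corl}
There is a non-zero commutative radical Banach algebra $\cR$ with the following properties.

$(i)$~The continuous Hochschild cohomology $H^n(\cR,X)$ vanishes for all $n\geq3$ and all Banach bimodules $X$.

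$(ii)$~$\cR$ is a projective Banach module over itself, and $\cR\cdot\cR=\cR$.
\end{corl}
\proof A biprojective algebra has homological bidimension at most two and is projective as a one-sided module \cite{Hel}. The last equality follows from Cohen's factorization theorem, since $\cR$ has a bounded approximate identity.\endproof

Part $(ii)$ has no counterpart in pure algebra, where a non-zero projective module never equals its product with the Jacobson radical \cite{Bass}.

\section{The Volterra model}

To obtain compact multiplication we use a smaller admissible set. We then lose the uniform bound on the $M_n$. We shall recover a bounded sequence by patching them together with an unconditional partition of unity in the coefficient algebra.

A kernel $f\in L^1[0,\infty)$ acts on $L^2[0,1]$ by $\xi\mapsto\int_0^sf(s-t)\xi(t)\,dt$. This is a representation of the convolution algebra. Each operator is a compression of a convolution on $L^2(\R)$, so its norm is at most $\|\hat f\|_\infty\leq\|f\|_1$. It is compact, since bounded kernels give Hilbert--Schmidt operators. We let $\B$ be the closure of this algebra in the operator norm.

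The kernel $1_{[0,1]}$ gives the Volterra operator $T$. One has $\|T^l\|\leq1/l!$, and the polynomials in $T$ without constant term are dense in $\B$. In particular $\B$ is separable and radical.

Let $t_n=2^{-n^2}$ and let $e_n\in\B$, $n\geq1$, have kernel $t_n^{-1}1_{[t_n,2t_n]}$. These are nilpotent contractions. Estimating the $L^1$-norms of the kernels on $[0,1]$ gives
\begin{equation}\label{approx}
\|T-Te_n\|\leq2t_n,\qquad\|e_m-e_me_n\|\leq4t_n/t_m .
\end{equation}
So $(e_n)$ is an approximate identity and the construction of \S\ref{sectnil} applies. We put $e_0=e_{-1}=0$ and, for $n\geq1$,
\begin{equation*}
b_n=e_n-e_{n-1},\qquad c_n=e_{n+1}-e_{n-2}.
\end{equation*}

\begin{lma}\label{volt}
$(i)$~For all $N$ and all scalars with $|\lambda_n|\leq1$, the sums $\sum_{n\leq N}\lambda_nb_ne_{n+1}$ and $\sum_{n\leq N}\lambda_nc_ne_{n+1}$ have norm at most $51$.

$(ii)$~The series $d=\sum_n(b_nc_ne_{n+1}^2-b_n)$ converges in $\B$.

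$(iii)$~One has $\sum_n3^n(\|Tb_n\|+\|Tc_n\|)<\infty$.
\end{lma}
\proof $(i)$~The Fourier transform of the kernel of $e_n$ is $\psi(t_n\xi)$, where $|\psi(s)|\leq\min(1,2/|s|)$ and $|\psi(s)-1|\leq2|s|$. Fix $\xi$, and let $\chi_n=1$ if $t_n|\xi|\leq1$ and $\chi_n=0$ otherwise. Comparison with two geometric series gives
\begin{equation*}
\sum_{n\geq1}|\psi(t_n\xi)-\chi_n|\leq8 .
\end{equation*}
As $\chi_n$ is non-decreasing, the Fourier transforms of the kernels of the $b_n$ satisfy $\sum_n|\hat b_n(\xi)|\leq17$. Since $c_n=b_{n-1}+b_n+b_{n+1}$, with $b_0=0$, we get $\sum_n|\hat c_n(\xi)|\leq51$. The claim follows because $|\psi|\leq1$.

$(ii)$~The $n$-th term equals $b_n(e_{n+1}^3-1)-b_ne_{n-2}e_{n+1}^2$. For $n\geq3$ its norm is at most $24\,t_{n+1}/t_n+8\,t_{n-1}/t_{n-2}$ by \eqref{approx}, and this is summable.

$(iii)$~By \eqref{approx}, both norms are at most $4t_{n-2}$ for $n\geq3$.\endproof

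Let $X\subset\cP$ be the set of all elements
\begin{equation}\label{fg}
f=\frac1{51}\sum_{n=1}^N\epsilon_nb_n\,e_{n+1}\bar z_{i_n},\qquad
g=\frac1{51}\sum_{n=1}^N\epsilon_nc_n\,e_{n+1}z_{i_n},
\end{equation}
where $N\geq1$, $\epsilon_n=\pm1$ and $i_n\in I_{n+1,1}$. They have supremum norm at most one by Lemma \ref{volt} $(i)$.

We call {\em letters} the following elements of $S$, and give each a height:
\begin{itemize}
\item the elements of $X$, of height $1$;
\item $e_nz_i$ and $e_n\bar z_i$ for $i\in I_{n,k}$, of height $n+k$;
\item $U_\alpha$ and $V_\alpha$ for $\alpha=(n,k,\sigma,\omega)$, of height $n+k$.
\end{itemize}
Outside $X$ there are only finitely many letters of each height. A {\em word} is a formal product of letters, possibly empty, and its height is the sum of their heights. For a word $w$ of height $h$ and an integer $l\geq0$ we put
\begin{equation*}
[w,l]=3^{-h}(hT)^l\,w\in\cP ,
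\end{equation*}
with the convention $(hT)^0=1$. Let $S'$ be the set of all $[w,l]$.

Since $\|3^{-h}(hT)^l\|\leq3^{-h}h^l/l!\leq1$, we have $S'\subset S$. The set $S'$ contains $1$ and spans $\cP$ over $\B_+$. Moreover $[w,l][w',l']\in[0,1]\,[ww',l+l']$, because $h^l(h')^{l'}\leq(h+h')^{l+l'}$. Thus $S'$ is admissible.

For the rest of the paper $\A=\cP_{S'}$, and $\cR$ is the closed ideal of $\A$ generated by $\B$. For a word $w$ of height $h\geq1$ one has $w=3^h[w,0]$ and $T[w,l]=h^{-1}[w,l+1]$. Hence, in $\A$,
\begin{equation}\label{heights}
\|w\|\leq3^h,\qquad\|T\,[w,l]\|\leq1/h .
\end{equation}

\begin{prop}\label{amen}
The algebra $\cR$ is radical, amenable and biprojective.
\end{prop}
\proof By \eqref{heights}, Proposition \ref{limit} applies and provides central tensors $M_n\in\A\pt\A$. Consider the central tensors
\begin{equation*}
Z_N=\sum_{n=1}^N(b_n\otimes c_n)M_{n+1}.
\end{equation*}
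Since $\|b_n\|,\|c_n\|\leq2$, replacing each $M_{n+1}$ by $M_{n+1,1}$ changes $Z_N$ by at most $\sum_n4\cdot4^{-n-1}<1$. On the other hand
\begin{equation*}
\sum_{n=1}^N(b_n\otimes c_n)M_{n+1,1}=51^2\Av f\otimes g ,
\end{equation*}
where $f$ and $g$ are given by \eqref{fg} with the same signs and indices, and the average is over all choices of these. Indeed the average over the signs removes the cross terms. By \eqref{heights} we conclude that $\|Z_N\|\leq9\cdot51^2+1$ for all $N$.

Next,
\begin{equation*}
\pi(Z_N)=e_N+\sum_{n=1}^N(b_nc_ne_{n+1}^2-b_n).
\end{equation*}
By Lemma \ref{volt} $(ii)$ we have $\pi(Z_N)b\to(1+d)b$ for all $b\in\B$. As $\B$ is radical, $1+d$ is invertible in $\B_+$. Proposition \ref{crit} now applies to the bounded central sequence $(1+d)^{-1}\cdot Z_N$.\endproof

\subsection{Compact multiplication}

\begin{thm}\label{compact}
The commutative radical Banach algebra $\cR$ is amenable, is biprojective and has compact multiplication. It contains isometrically the closed algebra generated by the Volterra operator on $L^2[0,1]$, and in particular it is non-zero.
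\end{thm}
\proof By Lemma \ref{gauge} and Proposition \ref{amen}, only compactness remains to be shown. Call a bounded set $Y\subset\A$ {\em tight} if $bY$ is totally bounded for all $b\in\B$. It is enough to check this for $b$ in a dense subset of $\B$. Hence it is enough to check it for all products $b=b'b''$ of two elements of $\B$, or for $b=T$ alone.

Finite sets are tight. So are finite unions and closed absolutely convex hulls of tight sets. A product of two tight sets is tight, since $b'b''YY'=(b'Y)(b''Y')$.

The unit ball of $\B_+$ is tight. Indeed $b'$ and $b''$ are norm limits of finite rank operators on $L^2[0,1]$, so the map $y\mapsto b'yb''$ is compact for the operator norm. This map takes its values in $\B$, where the operator norm is the norm of $\A$.

The set $X$ is tight. It is bounded by \eqref{heights}. After multiplication by $T$, the $n$-th term of either sum in \eqref{fg} has norm at most $3^{n+2}(\|Tb_n\|+\|Tc_n\|)$, again by \eqref{heights}. By Lemma \ref{volt} $(iii)$ the tails are then uniformly small, and there are only finitely many initial segments of a given length. So $TX$ is totally bounded.

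It follows that for each $h_0\geq1$ the words of height at most $h_0$ form a tight set, since they are products of at most $h_0$ elements from the union of $X$ and a finite set. Now let
\begin{equation*}
Y=\{\,b\,[w,l]\;:\;b\in\B_+,\ \|b\|\leq1,\ [w,l]\in S'\,\}.
\end{equation*}
The elements of $Y$ with $w$ of height at most $h_0$ form a tight set, because $\|3^{-h}(hT)^lb\|\leq1$. All other elements $y\in Y$ satisfy $\|Ty\|\leq1/h_0$ by \eqref{heights}. As $h_0$ is arbitrary, $TY$ is totally bounded and $Y$ is tight.

By the definition of the norm, the unit ball of $\A$ is the closed absolutely convex hull of $Y$. Thus every element of $\B$ acts compactly on $\A$. The elements which act compactly form a closed ideal, which therefore contains $\cR$. Restricting these operators to $\cR$ gives the result.\endproof

Since $\cR$ has a contractive approximate identity, its action on itself is isometric. Theorem \ref{compact} thus provides a non-zero closed commutative amenable algebra of compact quasinilpotent operators on a Banach space. There is no such algebra on a Hilbert space, where commutative amenable algebras are similar to $C^*$-algebras \cite{MP}.

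\end{document}
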